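# Disorder averages of single eigenstates in quantum spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** In disordered Heisenberg chains, histograms of the site-resolved magnetization of eigenstates resemble the distribution of the onsite fields. This was explained in [arXiv:2507.16567] by assuming the eigenstate thermalization hypothesis (ETH) and expanding to first order in the energy. We remove both the assumption and the truncation. We prove that *every* bulk eigenstate, followed at fixed level number, has the Gibbs magnetization at a site once the field on that one site is averaged over an interval that may shrink with the system size $L$. This holds for arbitrary bounded fields. For box-distributed fields of any strength, an interval of length $L^{-1+\nu}$ suffices for any $\nu>0$. As a consequence, the disorder histogram of a single level is asymptotically a mean-preserving spread of a thermal law, and it converges to that law exactly when the ETH holds in mean square. Its width stays of order one at every finite temperature. At infinite temperature we obtain an explicit lower bound of order $1/L$, which excludes exponential narrowing.

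## I. Introduction

Statistical mechanics describes averages over many states, whereas the ETH [1,2] is a claim about each state separately. Its diagonal part reads

$$\langle n|\hat O|n\rangle=O(E_n)+e^{-S(E_n)/2}r_n, \tag{1}$$

where $O(E)$ is the microcanonical average, $S$ is the entropy and $r_n$ is of order one. For disordered Heisenberg chains, Eq. (1) is supported numerically at weak disorder, while strong disorder gives a many-body localized regime [3].

Even at weak disorder, magnetization histograms can be broad and have several peaks [4]. Aramthottil, Emami Kopaei, Sierant, Vidmar and Zakrzewski [5] traced this to the smooth term in Eq. (1). Following Ref. [6], they projected the observable on the identity and the Hamiltonian, and modeled the remainder by a random matrix. This gave

$$s_l^z(E)\approx\frac{E+1/4}{3L/4+\sum_ih_i^2}\,h_l . \tag{2}$$

They concluded that the histogram mirrors the law of the fields $h_l$. At $E=-1/4$ they observed a width that decreases exponentially with $L$.

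Rigorous results that avoid the ETH concern averages over many levels. This is true of the equivalence of ensembles [7–9] and of the weak ETH [9,10]. The narrowest windows among these, due to Kuwahara and Saito [9], apply to spatially averaged observables and still contain exponentially many levels. The Berry–Esseen bound of Ref. [11] resolves energies on a scale polylogarithmic in $L$. None of these results constrains a prescribed highly excited level.

Here we determine the disorder average of Eq. (1) for each individual level, without assuming ergodicity. A diagonal matrix element is a level velocity, a relation used for these chains in Ref. [12]. The position of the $n$th level is constrained by counting, and so is its mean velocity. Comparing eigenvalue velocities with Weyl's law is the idea behind Hassell's work on billiards [13]. In a spin chain, one field moves a level by only $O(1)$ in a spectrum of width $O(L)$. The main task is therefore to locate every bulk level with an error $o(1)$.

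Section II defines the model and states the main theorem, which is proved in Sec. III. Section IV treats histograms in the thermodynamic limit, and Sec. V treats the band center. The appendices contain the supporting proofs.

## II. Site-resolved magnetization at fixed level number

We consider the open spin-1/2 chain

$$\hat H=\sum_{l=1}^{L-1}\hat{\mathbf s}_l\cdot\hat{\mathbf s}_{l+1}+\sum_{l=1}^Lh_l\hat s_l^z,\qquad |h_l|\le W, \tag{3}$$

with $L$ even. In the sector $\hat M=\sum_l\hat s_l^z=0$ we order the levels as $E_1\le\dots\le E_D$ and write $s_l^z(n)=\langle n|\hat s_l^z|n\rangle$. Degenerate eigenvectors may be chosen arbitrarily.

Random disorder (RD) means independent fields, uniform on $[-W,W]$. Quasiperiodic (QP) disorder means $h_l=W\cos(2\pi\alpha l+\phi)$, with $\alpha=(\sqrt5-1)/2$ and $\phi$ uniform.

For $z=(\beta,\mu)$ we define, on the full Hilbert space,

$$Z(z)=\mathrm{Tr}\,e^{-\beta\hat H-\mu\hat M},\qquad m_l(z)=\langle\hat s_l^z\rangle_z,\qquad \Sigma(z)=\nabla^2\ln Z(z),$$

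where $\langle\cdot\rangle_z$ is the Gibbs average and $\nabla^2$ is the Hessian. The entropy is

$$S(E)=\min_z\,[\ln Z(z)+\beta E], \tag{4}$$

and $z(E)$ denotes the minimizer. We fix any $z_*$ and call $E$ a *bulk energy* if $|z(E)|\le z_*$. Positive constants $C,c$ may change from line to line. They never depend on $L$, $l$, $n$ or the realization, and $L$ is assumed large.

For suitable $z_*$, the bulk contains all rescaled energies $\epsilon=(E-E_1)/(E_D-E_1)$ in any fixed range $[\epsilon_0,1-\epsilon_0]$. Indeed, products of singlets and of $M=0$ triplets give $E_D-E_1\ge L/2$. The bracket in Eq. (4) is then at least $|\beta|\epsilon_0L/2$, and it is also at least $|\mu|L/2-2|\beta|\,\|\hat H\|$. It equals $L\ln2$ at $z=0$, so the minimizer is bounded.

Appendix A shows that $cL\le\Sigma\le CL$, and that the derivatives of $\ln Z/L$ and $m_l$ with respect to $z$ are bounded. Hence changing one field, or changing $E$ by $O(1)$, moves $z(E)$ by $O(1/L)$. We enlarge $z_*$ slightly to accommodate such changes.

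Our estimates involve an energy resolution $\Delta$, for which there are two cases.

* **Case I.** The fields are arbitrary, and $\Delta=C_0/\sqrt{\ln L}$ with a sufficiently large constant $C_0$.
* **Case II.** The fields are RD, and $\Delta=L^{-1+\nu}$ with any fixed $0<\nu<1$. One set of realizations, of probability at most $\exp(-L^{\nu/3})$, is excluded. In any remaining realization, one field may be replaced by an arbitrary value in $[-W,W]$.

**Theorem 1.** *In either case, let $l$ be any site and $n$ any level with bulk energy, and put $z=z(E_n)$. Vary $h_l$ while keeping $n$, $z$ and all other fields fixed. Then, for every interval $I\subset[-W,W]$,*

$$\left|\frac1{|I|}\int_I\big[s_l^z(n)-m_l(z)\big]\,dh_l\right|\le\frac{C\Delta}{|I|}. \tag{5}$$

*Moreover, $\partial m_l/\partial h_l=-\beta\chi_l$ with $c\le\chi_l\le1/4$.*

Thus, for $\beta\neq0$, the locally averaged magnetization of each level follows a strictly monotone function of the local field. This is the nonperturbative form of Eq. (2). There are no exceptional bulk levels, and $W$ is arbitrary.

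## III. Microcanonical expectation and the motion of one level

Let $w(x)=e^{-x^2/2\Delta^2}/(\sqrt{2\pi}\Delta)$, and define

$$\rho(E)=\sum_nw(E-E_n),\qquad \bar s_l(E)=\frac1{\rho(E)}\sum_nw(E-E_n)\,s_l^z(n).$$

The following is proved in Appendix B.

**Proposition 1.** *In either case, uniformly in $l$ and in bulk energies $E$,*

$$\rho(E)=\frac{e^{S(E)+\Delta^2\beta^2/2}}{2\pi\sqrt{\det\Sigma}}\,[1+O(L^{-1})], \tag{6}$$

$$\bar s_l(E)=m_l+\mathbf a\cdot\nabla m_l-\tfrac12\mathrm{tr}\big(\Sigma^{-1}\nabla^2m_l\big)+O(L^{-3/2}), \tag{7}$$

*where $\mathbf a=\frac12\Sigma^{-1}\nabla(\ln\det\Sigma-\Delta^2\beta^2)$ and all functions are evaluated at $z(E)$. In particular, $\bar s_l(E)=m_l(z(E))+O(1/L)$.*

Corrections of the form (7) are familiar from classical ensemble theory [14]. What we need is their validity in windows of vanishing width.

*Proof of Theorem 1.* Let $N(E)$ count the levels below $E$, and let $\mathcal N(E)=\int_{-\infty}^E\rho$. The standard Gaussian tail beyond $x\ge0$ is at most $\frac12e^{-x^2/2}$. Applying this to each level gives

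$$|N(E)-\mathcal N(E)|\le\sqrt{\pi/2}\;\Delta\,\rho(E), \tag{8}$$

whether or not levels equal to $E$ are counted.

Define the smoothed level $\mathcal E_n$ by $\mathcal N(\mathcal E_n)=n-\frac12$. The number $n-\frac12$ lies between the two possible counts at $E_n$, so

$$|\mathcal N(E_n)-\mathcal N(\mathcal E_n)|\le\sqrt{\pi/2}\,\Delta\rho(E_n).$$

Since $S'(E)=\beta$ is bounded, Eq. (6) gives $\rho(E)\ge c\rho(E_n)$ for $|E-E_n|\le1$. Therefore every bulk level obeys

$$|R_n|\le C\Delta,\qquad R_n\equiv E_n-\mathcal E_n. \tag{9}$$

The function $E_n(h_l)$ is Lipschitz. Apart from finitely many values of $h_l$, the multiplicities are locally constant and the spectral projections are analytic. There the Hellmann–Feynman theorem gives $\partial E_n/\partial h_l=s_l^z(n)$ for any choice of eigenvector.

The function $\mathcal N$ is smooth in $E$ and in the fields, and $\partial\mathcal N/\partial h_l=-\rho\,\bar s_l$. Consequently,

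$$\frac{\partial\mathcal E_n}{\partial h_l}=\bar s_l(\mathcal E_n),\qquad \frac{\partial R_n}{\partial h_l}=s_l^z(n)-\bar s_l(\mathcal E_n). \tag{10}$$

As $h_l$ runs through $[-W,W]$, the level $E_n$ moves by at most $W$. It therefore stays in the bulk, and $z(\mathcal E_n)=z+O(1/L)$. By Proposition 1, $\bar s_l(\mathcal E_n)=m_l(z)+O(1/L)$ throughout. Integrating Eq. (10) over $I$ and using Eq. (9) at both endpoints gives Eq. (5). The bounds on $\chi_l$ are Lemma 1(d) of Appendix A. ∎

## IV. Disorder-averaged distributions

Let $(h_l)_{l\in\mathbb Z}$ be bounded, stationary, ergodic and not identically zero, with a law invariant under $h\to-h$. This includes the QP, RD, cosine, binary, tertiary and triangle-wave disorder of Ref. [5].

Cutting a bond changes $\ln Z$ by $O(1)$. By the subadditive ergodic theorem, $\ln Z/L$ converges almost surely to a nonrandom function $\Phi(\beta,\mu)$. It is even in $\mu$, and it is analytic and strongly convex by Lemma 1. Put $e(\beta)=-\partial_\beta\Phi(\beta,0)$. Convexity implies that $z(E)\to(\beta,0)$ whenever $E/L\to e(\beta)$.

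By Lemma 1(d), the magnetization at the origin in the Gibbs state $(\beta,0)$ has an infinite-volume limit $m_\beta(h)$. We denote its law by $\mathcal P_\beta$.

We consider three ways of choosing a level.

1. The fields are independent and have a density. The number $n=n_L$ is nonrandom, and $E_n/L\to e(\beta)$ in probability.
2. The disorder is general, and $n$ is chosen as in 1. Each field receives a vanishing perturbation $L^{-1/2}\xi_l$, where the $\xi_l$ are independent with density $\cos^2(\pi\xi/2)$ on $[-1,1]$.
3. The disorder is general and unperturbed. The level is drawn with probability $w(E-E_n)/\rho(E)$, with $\Delta$ as in case I. The target $E$ may depend on the realization, and $E/L\to e(\beta)$ in probability.

Suitable numbers $n_L$ exist for every $\beta$. Let $\mathsf s(\beta)=\Phi(\beta,0)+\beta e(\beta)$, which decreases strictly with $|\beta|$ on each side of zero. For $\beta>0$, the bound $N(E)\le Z(\beta,0)e^{\beta E}$ and Eqs. (6) and (8) give $N(Le(\beta)+1)=e^{L\mathsf s(\beta)+o(L)}$. Hence $n=\lceil e^{L\mathsf s(\beta)}\rceil$ works. For $\beta<0$ one counts from the top, and for $\beta=0$ one can take $n=D/2$.

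Choose a site $l$ uniformly, let $h^{(l)}$ be the unperturbed field sequence seen from $l$, and put

$$X=s_l^z(n),\qquad Y=m_\beta(h^{(l)}).$$

The law of $X$ is the histogram pooled over sites and realizations. Its mean is zero, and $Y$ has law $\mathcal P_\beta$.

**Theorem 2.** *For each of the three choices and every bounded measurable $F$,*

$$\lim_{L\to\infty}\mathbb E\big[F(h^{(l)})\,(X-Y)\big]=0. \tag{11}$$

*Furthermore:*

*(a) $\liminf\mathbb E\,\psi(X)\ge\mathbb E\,\psi(Y)$ for every convex $\psi:\mathbb R\to\mathbb R$.*

*(b) $\mathbb EX^2=\mathbb EY^2+\mathbb E(X-Y)^2+o(1)$. Hence the histogram converges to $\mathcal P_\beta$ if and only if the ETH holds in mean square, that is, $\mathbb E(X-Y)^2\to0$.*

*(c) $\mathbb EY^2>0$ for every $\beta\ne0$.*

*Proof.* In all cases $z(E_n)$, or $z(E)$, tends to $(\beta,0)$ in probability. By Lemma 1(d), the corresponding $m_l-Y$ tends to zero in probability. For choice 3, Eq. (11) now follows from Proposition 1.

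For choice 1, condition on all fields except $h_l$, and apply Theorem 1 with $z$ evaluated at $h_l=0$. The product of $F$ and the density of $h_l$ can be approximated in $L^1$ by finite sums of terms $\mathbf 1_I(h_l)G$, where $G$ is a bounded function of the other fields. By Eq. (5), each term contributes $o(1)$. Since $|X-Y|\le1$, Eq. (11) follows.

For choice 2, let $R^\flat$ be $R_n$ clipped to $[-1,1]$. Equation (9) gives $\mathbb E(R^\flat)^2\to0$. By Eq. (10), $\partial R^\flat/\partial h_l=s_l^z(n)-\bar s_l(\mathcal E_n)$ outside an event of vanishing probability, and both sides are bounded by 1. Integration by parts in $\xi_l$ gives

$$\frac1L\sum_l\mathbb E\Big[F(h^{(l)})\frac{\partial R^\flat}{\partial h_l}\Big]=\frac{\pi}{\sqrt L}\,\mathbb E\Big[R^\flat\sum_lF(h^{(l)})\tan\frac{\pi\xi_l}2\Big].$$

The tangents are independent, with mean zero and unit variance. The right side is therefore at most $\pi\|F\|_\infty[\mathbb E(R^\flat)^2]^{1/2}$ in modulus, which proves Eq. (11).

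Part (a) follows from $\psi(X)\ge\psi(Y)+\psi'(Y)(X-Y)$. Part (b) follows by taking $F=m_\beta$.

For (c), let $\Phi_\lambda$ be $\Phi(\beta,0)$ for the fields $\lambda h$. It is even and convex in $\lambda$, and real analytic by Lemma 1(c) and Vitali's theorem. Its derivative at $\lambda=1$ is $-\beta\,\mathbb E[h_0m_\beta]$. If $m_\beta$ vanished almost surely, $\Phi_\lambda$ would be constant on $[-1,1]$, and hence everywhere. This contradicts $\Phi_\lambda\ge|\lambda\beta|\,\mathbb E|h_0|/2-C$. ∎

A broad histogram is thus unavoidable at finite temperature, and an ergodic system produces the *narrowest* possible one.

Theorem 2 accounts for the saturating width found in Ref. [5] at $\epsilon=1/2$ and $W=0.5$. Using the singlet ground state of the clean chain [15] as a trial state gives $E_1/L\le\frac14-\ln2+o(1)$. Also, $E_D/L\le\frac14+\frac12\mathbb E|h_0|+o(1)$. Since $e(0)=0$, the value $\epsilon=1/2$ corresponds to $\beta>0$ whenever $\mathbb E|h_0|<2\ln2-1$. Both RD and QP satisfy this at $W=0.5$.

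We can also say how closely $\mathcal P_\beta$ mirrors the disorder. By Lemma 1(c), $m_\beta$ is analytic and bounded in a disc around $\beta=0$. Appendix C gives, uniformly in the fields,

$$m_\beta(h)=-\frac\beta4h_0+\frac{\beta^2}{16}(h_{-1}+h_1)+O(\beta^3). \tag{12}$$

* **Independent fields.** For any bounded $f$, Eqs. (11) and (12) give
$$\liminf\mathbb E[X-f(h_l)]^2\ge\mathbb E\,\mathrm{Var}(m_\beta|h_0)=\frac{\beta^4\,\mathbb Eh_0^2}{128}+O(|\beta|^5).$$
At small $\beta\ne0$, subtracting Eq. (2), or any function of the local field, therefore leaves a width that survives as $L\to\infty$.
* **Binary fields.** At small $\beta\ne0$, each of the two peaks of $\mathcal P_\beta$ splits into three separated groups with weights $1:2:1$. Related splittings are known in the classical random-field Ising chain [16].
* **QP fields.** Equation (12) also holds for $|\mathrm{Im}\,\phi|\le1$, so $m_\beta/\beta$ tends to $-\frac W4\cos\phi$ together with its derivatives. At small $\beta\neq0$ it has exactly two critical points, both nondegenerate. The density of $\mathcal P_\beta$ then has exactly two singularities, both of inverse-square-root type.

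## V. Effects at the center of the band

At infinite temperature $Y=0$, and the question is how fast the histogram can narrow. Define

$$\tilde h_l=h_l-\frac1L\sum_ih_i,\qquad q_0=\frac1L\sum_l\tilde h_l^2,\qquad q_1=\frac1L\sum_l\tilde h_l\tilde h_{l+1}.$$

For $E=O(1)$ and $1<l<L$, evaluating Eq. (7) gives (Appendix C)

$$\bar s_l(E)=\frac{\Big(4E+1+\dfrac{12q_1-3}{3+4q_0}\Big)\tilde h_l-\tilde h_{l-1}-\tilde h_{l+1}}{(3+4q_0)L}+O(L^{-3/2}). \tag{13}$$

In the wider range $|E|\le cL$, and for all $l$,

$$\bar s_l(E)=\frac{4E\,\tilde h_l}{(3+4q_0)L}+O\Big(\frac{E^2}{L^2}+\frac1L\Big). \tag{14}$$

The term $4E+1$ in Eq. (13) reproduces Eq. (2). The other terms are of the same order, and they survive at $E=-1/4$. For translation-invariant systems, Huang proved a $1/L$ obstruction to the convergence of eigenstate expectation values [17], and computed the analogous coefficient assuming the ETH [18]. Equation (13) needs neither translation invariance nor the ETH.

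The window average of $s_l^z(n)^2$ is at least $\bar s_l^2$. For QP disorder with $W=0.5$ and $E=-1/4$, Eq. (13) therefore bounds the width from below by approximately $0.03/L$. This small coefficient is consistent with the exponential decrease seen at the sizes of Ref. [5], but in our windows that decrease cannot continue. For RD, a bound of the same order holds for each single level.

**Theorem 3.** *For RD of any strength, let $n=n_L$ be any nonrandom sequence with $E_n/L\to0$ in probability. Then*

$$\liminf_{L\to\infty}L\sqrt{\mathbb EX^2}\ \ge\ \frac{\sqrt6\,W}{9+4W^2}. \tag{15}$$

*Proof.* First use case I. While $|E_n|\le cL$, Eqs. (9), (10) and (14) give $|E_n-\mathcal E_n|\le1$ and $|\partial\mathcal E_n/\partial h_l|\le C(1+|\mathcal E_n|)/L$. Apply Grönwall's inequality along straight lines in the cube $[-W,W]^L$, starting from a point where $E_n=o(L)$. This gives a nonrandom $\Omega=o(L)$ such that

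$$c\,\Omega\le1+|E_n|\le C\,\Omega$$

on the whole cube.

Now use case II with $\nu=1/4$. On the excluded set we have the trivial bounds $|R_n|\le CL$ and $|\bar s_l|\le\frac12$, so that set is negligible and $\mathbb ER_n^2\le CL^{-3/2}$.

For $1<l<L$, let $F_l$ be a fixed smooth function of $(h_{l-1},h_l,h_{l+1})$ that vanishes at $h_l=\pm W$. The variables $\partial F_l/\partial h_l$ have mean zero and are independent at distances above two. Integration by parts and the Cauchy–Schwarz inequality give

$$\sum_l\mathbb E\big[F_l\,\big(s_l^z(n)-\bar s_l(\mathcal E_n)\big)\big]=-\mathbb E\Big[R_n\sum_l\frac{\partial F_l}{\partial h_l}\Big]=O(L^{-1/4}). \tag{16}$$

Let $f\not\equiv0$ be smooth and even, with $0\le f\le1$ and $f(\pm W)=0$. By passing to subsequences, it suffices to treat two cases.

If $\Omega\to\infty$, then $E_n$ has a single sign on the cube. Take $F_l=h_lf(h_l)$. Equations (14) and (16) and the law of large numbers give $|\sum_l\mathbb E[F_ls_l^z(n)]|\ge c\,\Omega$. Hence $L\sqrt{\mathbb EX^2}\to\infty$.

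If $\Omega$ is bounded, take $F_l=f(h_l)(h_{l-1}+h_{l+1})$ and put $v=W^2/3$. In mean square, $q_0\to v$ and

$$\frac1L\sum_lF_l\tilde h_l\to0,\qquad \frac1L\sum_lF_l(\tilde h_{l-1}+\tilde h_{l+1})\to2v\,\mathbb Ef .$$

Equations (13) and (16) give $\sum_l\mathbb E[F_ls_l^z(n)]\to-2v\,\mathbb Ef/(3+4v)$. Since $\mathbb EF_l^2\le2v$, the modulus of this sum is at most $L\sqrt{2v\,\mathbb EX^2}$. Letting $\mathbb Ef\to1$ proves Eq. (15). ∎

## VI. Conclusion

At fixed level number, the disorder-averaged diagonal ETH for the site-resolved magnetization is a theorem. It holds for every bulk level and every disorder strength. Agreement of this average with the Gibbs value is therefore no evidence of ergodicity, just as a broad histogram is no evidence against it. The informative quantity is the excess variance $\mathbb EX^2-\mathbb EY^2$, which asymptotically equals the mean-square violation of the ETH.

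We have not proved that this excess vanishes at weak disorder. Our statements concern fixed level numbers or Gaussian windows. They do not cover the selection of a fixed number of levels nearest to a target energy, because the selected level numbers then vary with the fields. In numerical work this can be avoided by using the same level numbers in all realizations.

## Appendix A: Gibbs states of inhomogeneous chains

We omit hats from now on. Let $K=\sum_jJ_j\,\mathbf s_j\cdot\mathbf s_{j+1}+\sum_jb_js_j^z$ have real couplings bounded by a constant, and let $\varrho=e^{-K}/Z$. The method of this appendix is Araki's [19], and part (b) below is known for inhomogeneous chains [20]. We give proofs because uniformity in the couplings is essential.

**Lemma 1.**

*(a) If the couplings change by real amounts whose moduli sum to $a$, and remain bounded, then $e^{-Ca}\varrho\le\varrho'\le e^{Ca}\varrho$.*

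*(b) If $A$ is supported a distance $r$ to the left of $A'$, then $|\langle AA'\rangle-\langle A\rangle\langle A'\rangle|\le Ce^{-cr}\|A\|\|A'\|$.*

*(c) There is $r_0>0$ such that, if every coupling changes by a complex number of modulus below $r_0$, then $Z\ne0$, $|\ln Z|\le CL$ and $|m_l|\le C$.*

*(d) $c\le-\partial m_l/\partial b_l\le\frac14$. The derivative of $m_l$ with respect to a coupling at distance $r$ is $O(e^{-cr})$.*

*(e) For $K=\beta H+\mu M$, one has $cL\le\Sigma\le CL$.*

*Locality and part (a).* Group $K$ into two-site terms, and let $A$ act on at most three adjacent sites. In the series for $e^{xK}Ae^{-xK}$, at most $\binom kr2^r(r+3)^{k-r}$ nested commutators of order $k$ enlarge the supporting interval by exactly $r$ sites. For $|x|\le1$, their total norm over all $k$ is at most $C^{r+1}\|A\|/r!$. This also holds for complex couplings.

The operator $V(x)=e^{-xK'}e^{xK}$ solves

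$$\frac{dV}{dx}=-V\,e^{-xK}(K'-K)e^{xK}.$$

Hence $\|V^{\pm1}\|\le e^{Ca}$, and $x=\frac12$ gives (a). If $K'-K$ consists of a bounded number of adjacent terms, the same equation shows that $V$ is *quasilocal*. By this we mean that, for every $\gamma$, truncating it at distance $r$ from those terms costs at most $C_\gamma e^{-\gamma r}$.

*Transfer operators.* Let $K_i$, $Z_i$ and $\omega_i$ be the operator $K$, the partition function and the Gibbs average of the isolated interval $[i,L]$. For $Q$ on that interval, set

$$\|Q\|_*=\|Q\|+\sup_{r\ge0}e^rd_r(Q),$$

where $d_r(Q)$ is the distance from $Q$ to the operators on $[i,i+r]$. Define

$$\mathcal T_{ij}Q=\frac{Z_j}{Z_i}\,e^{K_j/2}\,\mathrm{Tr}_{[i,j)}\big[e^{-K_i/2}Qe^{-K_i/2}\big]\,e^{K_j/2}.$$

Then $\mathcal T_{jk}\mathcal T_{ij}=\mathcal T_{ik}$ and $\omega_j\circ\mathcal T_{ij}=\omega_i$.

Up to a factor between $c$ and $C$, the operator $\mathcal T_{ij}Q$ is the partial average of $V^\dagger QV$ in the Gibbs state of $[i,j)$. Here $V=V(\frac12)$ inserts the bond $(j-1,j)$. Put $p=j-i$. Truncating $Q$ and $V$ at the site $j+r$ gives

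$$\|\mathcal T_{ij}Q\|_*\le C\|Q\|+Ce^{-p}\|Q\|_*. \tag{A1}$$

For $Q\ge0$ and large $p$, replace $Q$ by its normalized partial trace $Q'\ge0$ on the first $p/3$ sites. Replace $V$ by its truncation $V'$ at distance $p/3$. The supports are disjoint, so $cQ'\le V'^\dagger Q'V'\le CQ'$. With part (a), this gives

$$c\,\omega_i(Q)-Ce^{-p/3}\|Q\|_*\le\mathcal T_{ij}Q\le C\omega_i(Q)+Ce^{-p/3}\|Q\|_*.$$

Apply this upper bound on the first half of a block and Eq. (A1) on the second half. We obtain constants $c_1\le1\le C_1$, independent of $p$, and numbers $\eta_p\to0$, such that for $Q\ge0$

$$\mathcal T_{ij}Q\ge c_1\omega_i(Q)-\eta_p\|Q\|_*,\qquad \|\mathcal T_{ij}Q\|_*\le C_1\omega_i(Q)+\eta_p\|Q\|_*.$$

Fix $p$ with $4C_1\eta_p\le c_1/2$. The map $Q\mapsto\mathcal T_{ij}Q-\frac{c_1}2\omega_i(Q)$ preserves the cone $\{Q\ge0:\|Q\|_*\le4C_1\omega(Q)\}$, and it multiplies $\omega(Q)$ by $1-c_1/2$. A Hermitian $Q$ with $\omega_i(Q)=0$ and $\|Q\|_*=1$ is the difference of the cone elements $1+Q$ and $1$. Iterating, and using Eq. (A1) on the last incomplete block, we find for all $j>i$

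$$\|\mathcal T_{ij}Q\|_*\le Ce^{-c(j-i)}\|Q\|_*\qquad\text{if }\omega_i(Q)=0. \tag{A2}$$

*Part (b).* Let $A$ act on $[1,i)$ with $\langle A\rangle=0$, and let $j=i+\lfloor r/2\rfloor$. Quasilocality of $V$ gives $\|\mathcal T_{1i}A\|_*\le C\|A\|$ and

$$\langle AA'\rangle=\omega_j\big((\mathcal T_{1j}A)A'\big)+O(e^{-r/2})\|A\|\|A'\|.$$

Now apply Eq. (A2) to $\mathcal T_{1i}A$.

*Part (c).* Fix a block length for which the factor in Eq. (A2) is at most $1/8$. Define $\mathcal T'$ with the complex couplings, keeping the real prefactor $Z_j/Z_i$. It is analytic in the couplings. By quasilocality, it is uniformly bounded with respect to $\|\cdot\|_*$ for changes of modulus at most 1. The Schwarz lemma then gives $\|\mathcal T'-\mathcal T\|\le\eta=Cr_0$.

We show, block by block from the right, that $Z_j'\ne0$ and $\|\omega_j'-\omega_j\|\le\theta$ in the dual norm, for a small fixed $\theta$. The last block satisfies this by continuity. For the induction step, put $\varphi=\omega_j'\circ\mathcal T'$. Then $|\varphi(1)-1|\le C\theta+2\eta\le\frac12$, so $Z_i'\ne0$ and $\omega_i'=\varphi/\varphi(1)$. With $Q_0=Q-\omega_i(Q)$,

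$$|\omega_i'(Q)-\omega_i(Q)|\le2|\varphi(Q_0)|\le2(\theta/8+2\eta)\|Q_0\|_*\le\theta\|Q\|_*,$$

provided $\eta\le\theta/16$. This closes the induction. The same argument applies from the left.

Next remove the three terms that touch site $l$. The ratio $Z'/(2Z'_{<l}Z'_{>l})$ is the value of a quasilocal operator in the product of the two half-chain functionals and the normalized trace at $l$. On a Pauli string within distance $r$ of $l$, this product is at most $Ce^{2r}$ in modulus. There are $4^{2r+1}$ such strings, so quasilocality with $\gamma=5$ bounds the ratio by $C$.

The logarithm of the ratio is analytic, has real part at most $C$, and is $O(1)$ at the real couplings. By the Borel–Carathéodory inequality it is bounded on a smaller polydisc. Its derivative in $b_l$ is $-m_l$, so Cauchy's estimate gives $|m_l|\le C$. The same inequality applied to $\ln Z'$ gives $|\ln Z'|\le CL$.

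*Part (d).* With $A=s_l^z-m_l$,

$$-\frac{\partial m_l}{\partial b_l}=\int_0^1\mathrm{Tr}(\varrho^xA\varrho^{1-x}A)\,dx\le\langle A^2\rangle\le\frac14.$$

By (a), $\varrho\ge c\varrho_0$, where $\varrho_0$ has site $l$ decoupled and maximally mixed. Operator monotonicity of $\varrho^x$ bounds the integrand below by $c(\frac14+m_l^2)$. For a distant coupling, the analogous integral is $O(e^{-cr})$ by locality and (b).

*Part (e).* The upper bound follows from (b). For the lower bound, put $\tilde s_l=e^Ks_l^+e^{-K}$. Cyclicity of the trace gives

$$\langle Q\,s_l^+\rangle=\langle\tilde s_l\,Q\rangle. \tag{A3}$$

Let $O=xH+yM$ with $x^2+y^2=1$. The three-site operator $\Gamma_l=[O,s_l^+]$ equals $(xh_l+y)s_l^+$ plus $x$ times nonzero two-site terms. Its norm is at least $c$, so $\langle\Gamma_l^\dagger\Gamma_l\rangle\ge c$ by (a).

For $P=\sum_l(\tilde s_l\Gamma_l^\dagger-\Gamma_l^\dagger s_l^+)$, Eq. (A3) gives $\langle P\rangle=0$ and $\langle OP\rangle=\sum_l\langle\Gamma_l^\dagger\Gamma_l\rangle\ge cL$. Locality and (b) give $\langle P^\dagger P\rangle\le CL$. The Cauchy–Schwarz inequality yields $\mathrm{Var}\,O\ge cL$. ∎

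## Appendix B: Density of states

Let $u=(t,\vartheta)$ and $U=e^{-i(tH+\vartheta M)}$. We use the Lieb–Robinson bound [21] in the following form. For every $\gamma>0$, dropping all terms of $H$ farther than $r$ from the support of $A$ changes $e^{itH}Ae^{-itH}$ by at most

$$C_\gamma\,|\mathrm{supp}\,A|\,\|A\|\,e^{v_\gamma|t|-\gamma r}. \tag{B1}$$

**Lemma 2.** *Fix $u_0\in(0,1)$. Let $t_{\max}=c\ln L$ in case I and $t_{\max}=L^{1-\nu/2}$ in case II. For $|z|\le z_*$, $|t|\le t_{\max}$, $|\vartheta|\le\pi$, $|u|\ge u_0$ and every site $l_0$,*

$$|\langle U\rangle_z|\le L^{-6},\qquad|\langle Us_{l_0}^z\rangle_z|\le L^{-6}.$$

*Proof.* Set $B_l=U^\dagger s_l^+U-s_l^+$ and $g_l=\langle B_l^\dagger B_l\rangle$. We first show that $\langle U\rangle$ is small if $U$ moves many spins, and then that it does.

*Step 1: reduction to $g_l$.* Define $\Xi_l=U^\dagger\tilde s_lU\,B_l^\dagger-B_l^\dagger s_l^+$. Cyclicity of the trace gives

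$$\langle\Xi_l\rangle=g_l,\qquad\langle U\,\Xi_l\,Q\rangle=\langle UB_l^\dagger[Q,s_l^+]\rangle. \tag{B2}$$

We have $\|\Xi_l\|\le C$. Truncating $\Xi_l$ at distance $\ell=(1+|t|)\ln^2L$ costs less than any inverse power of $L$, an error we call negligible.

Divide the chain into a fixed number $k$ of nearly equal blocks, and let $\Lambda_j$ be the middle third of block $j$. Suppose that the mean of $g_l$ over each $\Lambda_j$ is at least $g\ge1/L$. Put

$$G_j=1-\frac{\sum_{l\in\Lambda_j}\Xi_l}{\sum_{l\in\Lambda_j}g_l}.$$

Then $\langle G_j\rangle=0$ and $\|G_j\|\le CL$. Lemma 1(b) gives $\langle G_j^\dagger G_j\rangle\le C_k\ell/(Lg^2)$.

By Eq. (B2), $\langle UQ\rangle=\langle UG_jQ\rangle$ whenever $Q$ acts trivially on $\Lambda_j$. Start with $Q=1$ or $Q=s_{l_0}^z$. Insert and then truncate $G_j$, one at a time, for the $k-1$ blocks that do not contain $l_0$. Up to negligible errors,

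$$\langle UQ\rangle=\Big\langle UQ\prod_jG_j'\Big\rangle,$$

where the truncations $G_j'$ are separated by distances of order $L$. The Cauchy–Schwarz inequality and Lemma 1(b) give, again up to negligible errors,

$$|\langle UQ\rangle|\le C_k\Big(\frac{\ell}{Lg^2}\Big)^{(k-1)/2}. \tag{B3}$$

*Step 2: arbitrary fields.* Let $l\in\Lambda_j$ and $|t|\le\ln L$. Write $|l\rangle=s_l^+|\!\Downarrow\rangle$, where $|\!\Downarrow\rangle$ has all spins down. Then $B_l|\!\Downarrow\rangle=(e^{i\mathsf J}-1)|l\rangle$. Here $\mathsf J$ is a real tridiagonal matrix with off-diagonal entries $t/2$, and $\|\mathsf J-\vartheta\|\le(W+2)|t|$.

If $(W+2)|t|\le u_0/4$, the spectrum of $\mathsf J$ is at least $u_0/4$ away from $2\pi\mathbb Z$, so $\|B_l\|\ge c$.

Otherwise, let $P$ be the monic polynomial whose roots are the multiples of $2\pi$ of modulus at most $\|\mathsf J\|+\pi$. Its degree is $d\le C(1+|t|)$. On the spectrum of $\mathsf J$,

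$$|P(x)|\le[C(1+|t|)]^d\,|e^{ix}-1|.$$

On the other hand, $\langle l+d|P(\mathsf J)|l\rangle=(t/2)^d$. In both cases, therefore, $\|B_l\|\ge e^{-C(1+|t|)}$.

Switch off all couplings near $l$ and apply Lemma 1(a). This shows that $\langle Q^\dagger Q\rangle^{1/2}\ge e^{-C_2r}\|Q\|$ for $Q$ supported within distance $r\ge1$ of $l$. Equation (B1) with $\gamma=2C_2$ gives

$$\sqrt{g_l}\ge e^{-C_2r}\|B_l\|-Ce^{v_\gamma|t|-2C_2r}.$$

Taking $r$ to be a large multiple of $1+|t|$, we obtain

$$g_l\ge e^{-C(1+|t|)}. \tag{B4}$$

For $|t|\le c\ln L$ we may thus take $g=L^{-1/4}$. Equation (B3) with large $k$ proves case I.

*Step 3: random fields.* By Eq. (B4), we need only consider $|t|\ge t_1$, with $t_1$ a large constant. Let $I=[l-r,l+r]$ with $r=\lceil(v_1+1)|t|\rceil$. Define $B_l^I$ and $g_l^I$ using the dynamics and the Gibbs state of the isolated interval $I$. Equation (B1) and Lemma 1(a) give

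$$\sqrt{g_l}\ge c\sqrt{g_l^I}-Ce^{-|t|}.$$

Add $\delta=\pi/|t|$ to all fields in $I$. The magnetization of $I$ is conserved, so this reverses the sign of the evolved $s_l^+$. Hence

$$B_l^I(h)+B_l^I(h+\delta)=-2s_l^+.$$

Since $\delta|I|\le C$, Lemma 1(a) shows that the two Gibbs states are comparable. It also gives $\langle s_l^-s_l^+\rangle\ge c$. Thus at least one of $g_l^I(h)$ and $g_l^I(h+\delta)$ exceeds a constant $c_2$.

The cube $[-W,W-\delta]^I$ has probability $(1-\delta/2W)^{|I|}\ge2p_0$, for a constant $p_0>0$. It follows that $\mathbb P(g_l^I\ge c_2)\ge p_0$. Call such a site good. The constants $c_2$ and $p_0$ do not depend on $t_1\ge\pi/W$, so for large $t_1$ every good site has $g_l\ge c$.

Sites more than $2r$ apart are good independently. Apply Hoeffding's inequality in each residue class modulo $2r+1$. Except with probability $CL\exp(-cL^{\nu/2})$, each $\Lambda_j$ then has a fraction at least $p_0/2$ of good sites. Changing one field affects at most $2r+1=o(L)$ sites. Equation (B3) therefore applies with a constant $g$, also after such a change, and it gives the bound $L^{-7}$ for large $k$.

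Finally, both expectations are Lipschitz in $(z,u)$ with constant $CL$. A union bound over a grid of spacing $L^{-8}$ completes case II. ∎

*Proof of Proposition 1.* Take $z=z(E)$. The Fourier representations of the Gaussian and of the projector on $M=0$ give exactly

$$\rho(E)=\int_{\mathbb R}\frac{dt}{2\pi}\int_{-\pi}^\pi\frac{d\vartheta}{2\pi}\,Z(z+iu)\,e^{(\beta+it)E+\Delta^2(\beta+it)^2/2}. \tag{B5}$$

Here $Z(z+iu)=Z(z)\langle U\rangle_z$. The formula for $\rho\,\bar s_l$ has $\langle Us_l^z\rangle_z$ in place of $\langle U\rangle_z$.

Factor out $e^{S+\Delta^2\beta^2/2}$. The region $|t|>t_{\max}$ contributes at most $C\Delta^{-1}e^{-\Delta^2t_{\max}^2/2}=O(L^{-5})$, which fixes the choice of $C_0$. By Lemma 2, the rest of the region $|u|\ge u_0$ also contributes $O(L^{-5})$.

For $|u|<u_0$, with $u_0$ small, we use Lemma 1(c,e) and $\nabla\ln Z=(-E,0)$. The integrand becomes

$$e^{-u\cdot\Sigma u/2}\Big[1+i\Delta^2\beta t-\frac i6(u\cdot\nabla)^3\ln Z\Big]+O\Big(e^{-cL|u|^2}\big(|u|^2+L|u|^4+L^2|u|^6\big)\Big).$$

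The odd terms integrate to zero, which gives Eq. (6). For $\rho\,\bar s_l$, the integrand is multiplied by

$$m_l(z+iu)=m_l+iu\cdot\nabla m_l-\tfrac12(u\cdot\nabla)^2m_l+O(|u|^3).$$

By Wick's formula and $\partial\ln\det\Sigma=\mathrm{tr}(\Sigma^{-1}\partial\Sigma)$, the normalized integrals of $iu$ and $uu^{\mathsf T}$ are $\mathbf a$ and $\Sigma^{-1}$, up to $O(L^{-3/2})$. This is Eq. (7). ∎

## Appendix C: Traces at infinite temperature

Let $\tau$ be the normalized trace on the full Hilbert space, and let $b_l=\beta h_l+\mu$. For $K=\beta H+\mu M$,

$$\tau(s_l^zK)=\frac{b_l}4,\qquad\tau(s_l^zK^2)=\frac\beta8(b_{l-1}+b_{l+1}),$$

where missing neighbors are omitted at the ends of the chain. By Lemma 1(c), uniformly in $L$,

$$m_l(z)=-\frac{b_l}4+\frac\beta{16}(b_{l-1}+b_{l+1})+O(|z|^3). \tag{C1}$$

This gives Eq. (12).

Replacing $h$ by $\tilde h$ is a linear change of $z$ that leaves Eq. (7) invariant. After this replacement, $\tau(H)=\tau(M)=\tau(HM)=\tau(M^3)=0$ and $\tau(H^2M)=O(1)$. The remaining traces are

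$$\tau(H^2)=\frac{(3+4q_0)L-3}{16},\qquad\tau(M^2)=\frac L4,$$

$$\tau(H^3)=-\frac{3(L-1)}{32}+\frac{3q_1L}8,\qquad\tau(HM^2)=\frac{L-1}8.$$

Since $\nabla\ln Z(0)=0$, strong convexity gives, for $|E|\le cL$,

$$z(E)=\big(-E/\tau(H^2),\,0\big)+O(E^2/L^2).$$

Together with Eqs. (7) and (C1), this proves Eq. (14).

For $E=O(1)$, the following hold up to $O(L^{-2})$:

$$\beta+a_1=-\frac1{\tau(H^2)}\Big[E+\frac14+\frac{\tau(H^3)}{2\tau(H^2)}\Big],\qquad\mu+a_2=0,$$

$$-\frac12\mathrm{tr}\big(\Sigma^{-1}\nabla^2m_l\big)=-\frac{\tilde h_{l-1}+\tilde h_{l+1}}{16\,\tau(H^2)}.$$

To the same accuracy, the first two terms of Eq. (7) sum to $-(\beta+a_1)\tilde h_l/4$. Inserting the traces gives Eq. (13).
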